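\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A short proof of the spectral asymptotic formula]{A short proof of the spectral asymptotic formula for Bessel--Riesz transform commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_{\lambda,k}$ be a Bessel--Riesz transform on $\R^{n+1}_+$, where $n\geq1$ and $\lambda>0$. Fan, Li, Sukochev and Zanin proved that, for bounded $f$, the commutator $[R_{\lambda,k},M_f]$ lies in $\cL_{n+1,\infty}$ exactly when $f\in\dot W^{1,n+1}(\R^{n+1}_+)$, and that its singular values then obey a Weyl law. We give a short, self-contained proof of both results. It rests on an exact formula for the commutator in terms of $\nabla f$ and a Poisson semigroup. It uses no kernel estimates for $R_{\lambda,k}$, no Schur multiplier theorem, no pseudo-differential calculus and no result on Euclidean commutators. The constant in the Weyl law is computed and does not depend on $\lambda$.
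\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Background and main results}
The decay of the singular values of a Riesz transform commutator on $\R^d$, $d\geq2$, reflects the smoothness of its symbol. Janson and Wolff \cite{JW} showed that the commutator belongs to the Schatten class $\cL_p$, $p\leq d$, only when the symbol is constant. The weak class $\cL_{d,\infty}$ corresponds to symbols in the Sobolev space $\dot W^{1,d}$, by work of Rochberg--Semmes \cite{RS}, Connes--Sullivan--Teleman \cite{CST} and Lord--McDonald--Sukochev--Zanin \cite{LMSZ}. Frank, Sukochev and Zanin \cite{FSZ} found the exact asymptotics of the singular values for such symbols; see \cite{MXZ} for a recent extension.

This paper concerns the Bessel setting, where the Schatten theory was begun in \cite{FLLX}. Fix $n\geq1$ and $\lambda>0$, and write $d:=n+1$. On $\R^d_+:=\R^n\times(0,\infty)$, equipped with $dm_\lambda:=x_d^{2\lambda}dx$, consider
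$$\Delta_\lambda:=-\sum_{j=1}^d\partial_j^2-\frac{2\lambda}{x_d}\partial_d,\qquad R_{\lambda,k}:=\partial_k\Delta_\lambda^{-\frac12},\quad 1\leq k\leq d.$$
The self-adjoint realisation of $\Delta_\lambda$ is recalled in Section \ref{sec:transform}. The singular values $\mu(t,\cdot)$ and the quasi-norms in the theorems below refer to $L_2(\R^d_+,m_\lambda)$, and $M_f$ is multiplication by $f$.

\begin{definition}
The space $\dot W^{1,d}(\R^d_+)$ consists of the locally integrable functions $f$ with $\|f\|_{\dot W^{1,d}}:=\|\nabla f\|_{L_d(\R^d_+,dx)}<\infty$. With $ds$ the surface measure on $\mathbb S^n$, put
$$\|f\|^{(k)}_{\dot W^{1,d}}:=\Big(\int_{\R^d_+}\int_{\mathbb S^n}\Big|\partial_kf(x)-s_k\sum_{j=1}^ds_j\partial_jf(x)\Big|^d\,ds\,dx\Big)^{\frac1d}.$$
\end{definition}

The two semi-norms are equivalent (Section \ref{sec:notation}). We prove the following two results of Fan, Li, Sukochev and Zanin \cite[Theorems 1.2 and 1.3]{FLSZ}.

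\begin{theorem}\label{thm:bounds}
Let $1\leq k\leq d$ and $f\in L_\infty(\R^d_+)$.
\begin{enumerate}[{\rm (i)}]
\item If $f\in\dot W^{1,d}(\R^d_+)$, then $[R_{\lambda,k},M_f]\in\cL_{d,\infty}$ and
$$\|[R_{\lambda,k},M_f]\|_{\cL_{d,\infty}}\leq C_{n,\lambda}\|f\|_{\dot W^{1,d}}.$$
\item If $[R_{\lambda,k},M_f]\in\cL_{d,\infty}$, then $f\in\dot W^{1,d}(\R^d_+)$ and
$$\|f\|_{\dot W^{1,d}}\leq C_n\|[R_{\lambda,k},M_f]\|_{\cL_{d,\infty}}.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:weyl}
Let $1\leq k\leq d$ and $f\in L_\infty(\R^d_+)\cap\dot W^{1,d}(\R^d_+)$. Then
$$\lim_{t\to\infty}t^{\frac1d}\mu(t,[R_{\lambda,k},M_f])=\kappa_d\|f\|^{(k)}_{\dot W^{1,d}},\qquad \kappa_d:=\frac{1}{2\pi d^{1/d}}.$$
\end{theorem}

The proof in \cite{FLSZ} compares the kernel of $R_{\lambda,k}$ with the Euclidean one. The comparison is controlled by the Schur multiplier theorem of \cite{CGPT} and a regularity analysis of several auxiliary functions, after which the Euclidean theorems of \cite{LMSZ,FSZ} are applied. Hyt\"onen \cite{Hy2} gave a second proof of Theorem \ref{thm:bounds}, covering unbounded symbols and far more general operators. It relies on the theory in \cite{Hy1}, which involves the dyadic representation theorem and a description of Sobolev spaces by mean oscillations. In \cite{Hy3} he showed that the upper and lower limits of $t^{1/d}\mu(t,\cdot)$ are comparable to the Sobolev norm. That paper also has a simpler upper bound for Ahlfors regular measures of dimension greater than two, a class which excludes $m_\lambda$. These real-variable methods do not give the existence of the limit in Theorem \ref{thm:weyl}.

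The proof below treats all $n\geq1$ and all $k$ at once. Apart from textbook analysis, it uses only Plancherel's theorem for the Hankel transform, the standard formulas \eqref{eq:bessel} for Bessel functions, and Ky Fan's formula \eqref{eq:kyfan}.

\subsection{Strategy and organisation of the paper}
After even reflection, $R_{\lambda,k}$ becomes the multiplier $i\xi_k/|\xi|$ for a unitary transform with bounded kernel. This is the Dunkl transform of a single reflection \cite{Du}, and Section \ref{sec:prelim} derives what is needed about it. In Section \ref{sec:formula}, one integration by parts and one identity for unit vectors express the commutator through $\nabla f$. Up to contractive factors, it is a finite sum of operators
$$\int_0^\infty e^{-t|P|}M_{\partial_jf}e^{-t|P|}\,dt,$$
where $|P|$ is the multiplier $|\xi|$. Section \ref{sec:upper} estimates these operators by Bessel's inequality and obtains the upper bound. Section \ref{sec:local} computes a localised asymptotic formula for smooth symbols by the method of moments. The lower bound (Section \ref{sec:lower}) follows from that formula, because the affine maps that commute with $R_{\lambda,k}$ act transitively on $\R^d_+$ and can be used to smooth any symbol. Section \ref{sec:weyl} completes the proof of Theorem \ref{thm:weyl}.

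Several of these ideas have precedents. Sharing the negative power of the Laplacian between the two sides of $\nabla f$ comes from \cite{LMSZ}; see also \cite{FSZ2,Fr3}. Poisson extensions were used for commutator estimates in \cite{LS}. The proof of Lemma \ref{lem:rumin} is Rumin's argument \cite{Ru}, which Frank \cite{Fr1} applied to Cwikel's theorem, and the link between commutators and orthonormal systems appears in \cite{Fr2}. The method of moments goes back to Szeg\H{o} (see \cite{KMS}). Passing from smooth to rough symbols by a uniform bound is the scheme of Birman and Solomyak, also followed in \cite{FSZ,FLSZ}. Smoothing the symbol by averaging over translations is a standard device in the Euclidean theory.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
We fix $k$ and put $d':=d/(d-1)$. For $x=(x',x_d)\in\R^d$, let $\tilde x:=(x',-x_d)$. A function $u$ is \emph{even} if $u(\tilde x)=u(x)$ and \emph{odd} if $u(\tilde x)=-u(x)$. Symbols on $\R^d_+$ are identified with their even extensions. On $L_2(\R^d)$, we write $\Theta u(x):=u(\tilde x)$ and $\Pi:=\frac12(1+\Theta)$. The norms $\|\cdot\|_p$ of functions refer to Lebesgue measure. Constants implied by $\lesssim$ depend only on $n$ and $\lambda$.

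For $z\in\mathbb C^d$, set
$$p_k(z):=\Big(\int_{\mathbb S^n}\Big|z_k-s_k\sum_{j}s_jz_j\Big|^dds\Big)^{\frac1d},$$
so that $\|f\|^{(k)}_{\dot W^{1,d}}=\|p_k(\nabla f)\|_{L_d(\R^d_+)}$. Suppose $p_k(z)=0$. Choosing $s$ with $s_k=0$ gives $z_k=0$. Then $\sum_js_jz_j=0$ whenever $s_k\neq0$, so $z=0$. Thus $p_k$ is a norm on $\mathbb C^d$, and the two Sobolev semi-norms are equivalent.

\subsection{Schatten class}
For a bounded operator $A$ on an infinite-dimensional Hilbert space, let $\mu(t,A):=\inf\{\|A-F\|:\operatorname{rank}F\leq t\}$ and
$$\|A\|_{\cL_{d,\infty}}:=\sup_{j\geq0}(j+1)^{\frac1d}\mu(j,A).$$
The Hilbert--Schmidt norm is $\|A\|_{\cL_2}$. \emph{Throughout, $N$ is a positive integer and $h:=N^{-1/d}$}, so that $Nh=h^{1-d}=N^{1/d'}$. We work with
$$\|A\|_{(N)}:=\frac1{Nh}\sum_{j=0}^{N-1}\mu(j,A)=\frac1h\int_0^1\mu(Nt,A)\,dt.$$
Ky Fan's formula \cite[Chapter II]{GK} states that
\begin{equation}\label{eq:kyfan}
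\|A\|_{(N)}=\frac1{Nh}\sup\sum_{j=1}^N|\langle Au_j,w_j\rangle|,
\end{equation}
the supremum being over orthonormal systems $(u_j)_{j=1}^N$ and $(w_j)_{j=1}^N$. Hence $\|\cdot\|_{(N)}$ is a norm, and it is lower semicontinuous in the weak operator topology. It does not increase when $A$ is multiplied by a contraction on either side. Directly from the definition,
\begin{gather}
\|A\|_{\cL_{d,\infty}}\leq\sup_N\|A\|_{(N)}\leq d'\|A\|_{\cL_{d,\infty}},\label{eq:equiv}\\
h\|A\|_{(N)}\leq N^{-\frac12}\|A\|_{\cL_2}.\label{eq:HS}
\end{gather}

\subsection{Diagonalisation of $\Delta_\lambda$}\label{sec:transform}
For $\alpha>-\frac12$, the Hankel transform $H_\alpha$, with kernel $\sqrt{x\xi}\,J_\alpha(x\xi)$, is unitary on $L_2(0,\infty)$ \cite[Chapter VIII]{Ti}. The Bessel functions satisfy \cite[Sections 3.1, 3.2 and 7.21]{Wa}
\begin{equation}\label{eq:bessel}
\begin{gathered}
(t^{-\alpha}J_\alpha)'=-t^{-\alpha}J_{\alpha+1},\qquad (t^{\alpha+1}J_{\alpha+1})'=t^{\alpha+1}J_\alpha,\\
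J_\alpha(t)=O(t^\alpha)\quad(t\to0),\\
\sqrt{\pi t/2}\,J_\alpha(t)=\cos\big(t-\tfrac{\pi\alpha}2-\tfrac\pi4\big)+o(1)\quad(t\to\infty).
\end{gathered}
\end{equation}
Let $\mathcal F$ be the unitary Fourier transform on $\R^n$, and let $U_\lambda:=M_{\xi^{-\lambda}}H_{\lambda-\frac12}M_{x^\lambda}$. As in \cite{FLSZ}, the operator $\Delta_\lambda$ is realised as $(\mathcal F\otimes U_\lambda)^{-1}M_{|\xi|^2}(\mathcal F\otimes U_\lambda)$.

Define a continuous function $E$ on $\R$ by $E(0):=0$ and
$$E(t):=\sqrt{\pi t/2}\,\big(J_{\lambda-\frac12}(t)+iJ_{\lambda+\frac12}(t)\big),\qquad E(-t):=\overline{E(t)},\qquad t>0.$$
By \eqref{eq:bessel}, $E$ is bounded, $E(t)=O(|t|^\lambda)$, and $E'(t)=iE(t)+\lambda t^{-1}E(-t)$ for $t\neq0$. Moreover,
\begin{equation}\label{eq:Easym}
E(t)=e^{it}e^{-\frac{i\pi\lambda}2\operatorname{sgn}t}+o(1),\qquad |t|\to\infty.
\end{equation}
The function $\psi(x,\xi):=(2\pi)^{-d/2}e^{i\langle x',\xi'\rangle}E(x_d\xi_d)$ is therefore bounded. It satisfies $\psi(\tilde x,\xi)=\psi(x,\tilde\xi)$ and
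\begin{equation}\label{eq:ode}
\partial_{x_j}\psi(x,\xi)=i\xi_j\psi(x,\xi)+\delta_{j,d}\frac\lambda{x_d}\psi(x,\tilde\xi),\qquad x_d\neq0.
\end{equation}
Set
$$\cD u(\xi):=\int_{\R^d}u(x)\overline{\psi(x,\xi)}\,dx.$$
This transform preserves parity. On $\R^d_+$, it acts as $\mathcal F\otimes H_{\lambda-\frac12}$ on even functions and as $-i\mathcal F\otimes H_{\lambda+\frac12}$ on odd functions. Hence $\cD$ is unitary on $L_2(\R^d)$ and commutes with $\Theta$. We write
$$a(P):=\cD^*M_a\cD,\qquad S_j:=P_j/|P|.$$
Each $S_j$ is a contraction.

\section{A formula for the commutator}\label{sec:formula}

For $f\in L_\infty(\R^d)$, put $T_f:=i[S_k,M_f]$. We first check that it is enough to study this operator.

\begin{lemma}\label{lem:transfer}
Let $f$ and $\chi$ be bounded even functions. The operator $M_\chi[R_{\lambda,k},M_f]M_\chi$ on $L_2(\R^d_+,m_\lambda)$ has the same singular values as $M_\chi T_fM_\chi\Pi$ on $L_2(\R^d)$.
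\end{lemma}

\begin{proof}
Let $\iota_+u$ and $\iota_-u$ be the even and odd extensions of $2^{-1/2}x_d^\lambda u$. The maps $\iota_\pm:L_2(\R^d_+,m_\lambda)\to L_2(\R^d)$ are isometries, and $\iota_+\iota_+^*=\Pi$. Also $\cD\iota_+=\iota_+(\mathcal F\otimes U_\lambda)$, so $\iota_+\Delta_\lambda=|P|^2\iota_+$.

For a dense set of $u$, the even function $g:=\cD\iota_+u$ lies in $C_c(\R^d\setminus\{0\})$, and then
$$\Delta_\lambda^{-\frac12}u(x)=\sqrt2\int_{\R^d}x_d^{-\lambda}\psi(x,\xi)|\xi|^{-1}g(\xi)\,d\xi,\qquad x\in\R^d_+.$$
By \eqref{eq:ode}, $\partial_{x_k}(x_d^{-\lambda}\psi)$ equals $i\xi_kx_d^{-\lambda}\psi$ plus a function that is odd in $\xi$. The odd term integrates to zero. Thus $R_{\lambda,k}u=\sqrt2\,x_d^{-\lambda}\,iS_k\iota_+u$ on $\R^d_+$. In other words, $\iota_\pm R_{\lambda,k}=iS_k\iota_+$, with the sign $+$ for $k<d$ and $-$ for $k=d$. Since $\iota_\pm$ intertwine multiplication by even functions,
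$$M_\chi T_fM_\chi\Pi=\iota_\pm M_\chi[R_{\lambda,k},M_f]M_\chi\iota_+^*.\qedhere$$
\end{proof}

We say that a bounded operator $A$ has \emph{spectral kernel} $K$ if $K$ is the integral kernel of $\cD A\cD^*$ when tested against functions in $C_c(\R^d\setminus\{0\})$. This determines $A$, and $\|A\|_{\cL_2}=\|K\|_2$ if $K$ is square integrable. For $v\in C_c^\infty(\R^d)$, the spectral kernel of $M_v$ is
$$K_v(\xi,\eta):=\int_{\R^d}\overline{\psi(x,\xi)}\,v(x)\psi(x,\eta)\,dx.$$

\begin{lemma}\label{lem:parts}
Let $v\in C_c^\infty(\R^d)$, and put $v^\flat(x):=\lambda(v(x)-v(\tilde x))/x_d$, which is again in $C_c^\infty(\R^d)$. Then
$$i(\xi_j-\eta_j)K_v(\xi,\eta)=K_{\partial_jv}(\xi,\eta)+\delta_{j,d}K_{v^\flat}(\xi,\tilde\eta).$$
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, the continuous function $g(x):=\overline{\psi(x,\xi)}\psi(x,\eta)$ satisfies
$$\partial_jg=-i(\xi_j-\eta_j)g+\delta_{j,d}\frac\lambda{x_d}\Big(\overline{\psi(\tilde x,\xi)}\psi(x,\eta)+\overline{\psi(x,\xi)}\psi(\tilde x,\eta)\Big)$$
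for $x_d\neq0$. Both terms in the bracket are $O(|x_d|^{2\lambda})$. Hence $\partial_jg$ is locally integrable and $\int v\,\partial_jg=-K_{\partial_jv}(\xi,\eta)$. After the substitution $x\mapsto\tilde x$ in the first term of the bracket, the two terms together contribute $\delta_{j,d}K_{v^\flat}(\xi,\tilde\eta)$ to this integral.
\end{proof}

For $\xi,\eta\neq0$, write $\omega:=\xi/|\xi|$ and $\theta:=\eta/|\eta|$, and define
\begin{equation}\label{eq:q}
q_j(\xi,\eta):=\frac{\delta_{j,k}(1+\langle\omega,\theta\rangle)-\omega_k\theta_j-\omega_j\theta_k}{|\xi|+|\eta|}.
\end{equation}

\begin{proposition}\label{prop:formula}
If $f\in C_c^\infty(\R^d)$ is even, then $T_f$ has spectral kernel $\sum_{j=1}^dq_jK_{\partial_jf}$.
\end{proposition}

\begin{proof}
Substituting $\xi=|\xi|\omega$ and $\eta=|\eta|\theta$ on the right, one verifies that
$$(|\xi|+|\eta|)(\omega-\theta)=(1+\langle\omega,\theta\rangle)(\xi-\eta)-\langle\theta,\xi-\eta\rangle\omega-\langle\omega,\xi-\eta\rangle\theta.$$
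Hence $\omega_k-\theta_k=\sum_j(\xi_j-\eta_j)q_j(\xi,\eta)$. The spectral kernel of $T_f$ is $i(\omega_k-\theta_k)K_f$. Apply Lemma \ref{lem:parts}, noting that $f^\flat=0$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

The denominator in \eqref{eq:q} is produced by the semigroup $e^{-t|P|}$, which we now estimate on orthonormal systems. For an orthonormal system $u=(u_j)_{j=1}^N$ in $L_2(\R^d)$ and a bounded function $a$, set
$$\varrho^u_a(x):=\sum_{j=1}^N\int_0^\infty\big|\big(e^{-t|P|}a(P)u_j\big)(x)\big|^2dt.$$
We write $\varrho^u$ when $a=1$. Note that $\varrho^u_{a+b}\leq2\varrho^u_a+2\varrho^u_b$.

\begin{lemma}\label{lem:rumin}
We have
\begin{equation}\label{eq:lowhigh}
\|\varrho^u_a\|_\infty\lesssim\int_{\R^d}\frac{|a(\xi)|^2}{|\xi|}d\xi,\qquad
\|\varrho^u_a\|_1=\sum_{j=1}^N\int_{\R^d}\frac{|a(\xi)|^2}{2|\xi|}|\cD u_j(\xi)|^2d\xi,
\end{equation}
and $\|\varrho^u\|_{d'}\lesssim Nh$.
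\end{lemma}

\begin{proof}
The value $(e^{-t|P|}a(P)u_j)(x)$ is the integral of $\cD u_j$ against $\psi(x,\xi)e^{-t|\xi|}a(\xi)$. By Bessel's inequality, the sum of the squared moduli is at most $\|\psi\|_\infty^2\int e^{-2t|\xi|}|a(\xi)|^2d\xi$. Integration in $t$ gives the first formula. The second is Plancherel's theorem.

Let $b_r$ be the indicator of $\{|\xi|>r\}$. The first formula, applied to $1-b_r$, gives $\varrho^u\leq Cr^{d-1}+2\varrho^u_{b_r}$. The second gives $\int_0^\infty2\|\varrho^u_{b_r}\|_1dr=N$. Therefore
$$N\geq\int_{\R^d}\int_0^\infty\big(\varrho^u(x)-Cr^{d-1}\big)_+dr\,dx=c\int_{\R^d}\varrho^u(x)^{d'}dx,$$
where $c>0$ depends only on $n$ and $\lambda$.
\end{proof}

\begin{lemma}\label{lem:gamma}
For $v\in C_c^\infty(\R^d)$, the integral
$$\Gamma(v):=\int_0^\infty e^{-t|P|}M_ve^{-t|P|}\,dt$$
converges weakly to a bounded operator with spectral kernel $K_v(\xi,\eta)/(|\xi|+|\eta|)$. Moreover,
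\begin{enumerate}[{\rm (i)}]
\item $\|\Gamma(v)\|_{(N)}\lesssim\|v\|_d$;
\item if $0<\delta<1$, $|a|\leq1$, and $a(\xi)=0$ for $\delta\leq h|\xi|\leq\delta^{-1}$, then $\|\Gamma(v)a(P)\|_{(N)}\leq C_v\delta^{1/2}$, with $C_v$ independent of $N$, $\delta$ and $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For orthonormal systems $u$ and $w$, the Cauchy--Schwarz inequality gives
$$\sum_{j=1}^N\int_0^\infty\big|\langle M_ve^{-t|P|}a(P)u_j,e^{-t|P|}w_j\rangle\big|\,dt\leq\Big(\int|v|\varrho^u_a\Big)^{\frac12}\Big(\int|v|\varrho^w\Big)^{\frac12}.$$
By H\"older's inequality and Lemma \ref{lem:rumin}, $\int|v|\varrho^w\lesssim\|v\|_dNh$, and likewise for $\varrho^u$. Take $a=1$. The case $N=1$ gives convergence and boundedness, Fubini's theorem gives the spectral kernel, and \eqref{eq:kyfan} gives (i).

For (ii), split $a$ into its parts on $\{|\xi|<\delta/h\}$ and $\{|\xi|>1/(\delta h)\}$. Applying the first formula of \eqref{eq:lowhigh} to the former and the second to the latter, we get
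$$\int|v|\varrho^u_a\lesssim\|v\|_1(\delta/h)^{d-1}+\|v\|_\infty N\delta h\leq(\|v\|_1+\|v\|_\infty)\,\delta Nh.\qedhere$$
\end{proof}

Comparing spectral kernels, we can now rewrite Proposition \ref{prop:formula} as
\begin{equation}\label{eq:main}
T_f=\Gamma(\partial_kf)+\sum_{j=1}^d\Big(S_j\Gamma(\partial_kf)S_j-S_k\Gamma(\partial_jf)S_j-S_j\Gamma(\partial_jf)S_k\Big)
\end{equation}
for even $f\in C_c^\infty(\R^d)$. General symbols are reached by the usual approximation.

\begin{lemma}\label{lem:density}
Let $f\in L_\infty(\R^d_+)\cap\dot W^{1,d}(\R^d_+)$. There are uniformly bounded even functions $f_l\in C_c^\infty(\R^d)$ such that $f_l\to f$ almost everywhere and $\|\nabla(f_l-f)\|_d\to0$.
\end{lemma}

\begin{proof}
The even extension of $f$ has its gradient in $L_d(\R^d)$. Choose a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Put $\zeta_l(x):=\zeta(l^{-1}\log|x|)$. Then $\|\nabla\zeta_l\|_d^d=O(l^{1-d})\to0$. Since $f$ is bounded, $\nabla(\zeta_lf)\to\nabla f$ in $L_d$. Convolve $\zeta_lf$ with a sufficiently concentrated radial mollifier and pass to a subsequence.
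\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:bounds}]
Take $f_l$ from Lemma \ref{lem:density}. By \eqref{eq:main} and Lemma \ref{lem:gamma}(i), $\|T_{f_l}\|_{(N)}\lesssim\|\nabla f_l\|_d$. Also $T_{f_l}\to T_f$ strongly. Lower semicontinuity and Lemma \ref{lem:transfer} give
\begin{equation}\label{eq:upper}
\|[R_{\lambda,k},M_f]\|_{(N)}\lesssim\|f\|_{\dot W^{1,d}},\qquad N\geq1.
\end{equation}
The assertion follows from \eqref{eq:equiv}.
\end{proof}

\section{A local asymptotic formula}\label{sec:local}

The goal of this section is the following statement. It yields both the lower bound and Theorem \ref{thm:weyl}.

\begin{proposition}\label{prop:local}
Let $f\in C_c^\infty(\R^d)$ be even. Let $\chi$ be either the constant $1$ or an even function in $C_c^\infty(\R^d)$ with $0\leq\chi\leq1$. Then
$$\lim_{N\to\infty}\|M_\chi[R_{\lambda,k},M_f]M_\chi\|_{(N)}=d'\kappa_d\,\|\chi^2p_k(\nabla f)\|_{L_d(\R^d_+)}.$$
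\end{proposition}

For families of operators, we write $A_h\equiv B_h$ if $\|A_h-B_h\|_{\cL_2}=o(N^{1/2})$ as $N\to\infty$. This relation is preserved by multiplication by uniformly bounded families.

\begin{lemma}\label{lem:negligible}
Let $v\in C_c^\infty(\R^d)$. Suppose that $|\phi(\xi,\eta)|\leq C|\xi-\eta|$, and that $\phi(\xi,\eta)=0$ when $\min\{|\xi|,|\eta|\}>r$. If $A_h$ has spectral kernel $\phi(h\xi,h\eta)K_v(\xi,\eta)$, then $A_h\equiv0$. In particular, $[a(hP),M_v]\equiv0$ for $a\in C_c^\infty(\R^d)$.
\end{lemma}

\begin{proof}
We have $K_v(\cdot,\eta)=\cD(v\psi(\cdot,\eta))$, so $\|K_v(\cdot,\eta)\|_2\lesssim\|v\|_2$. Applying this to $\partial_jv$ and $v^\flat$ and using Lemma \ref{lem:parts}, we find
$$\sup_\eta\int_{\R^d}|\xi-\eta|^2|K_v(\xi,\eta)|^2d\xi<\infty.$$
Hence the region $|\eta|\leq r/h$ contributes $O(h^2N)$ to $\|A_h\|_{\cL_2}^2$. So does the region $|\xi|\leq r/h$, because $|K_v(\xi,\eta)|=|K_{\bar v}(\eta,\xi)|$. For the last assertion, take $\phi(\xi,\eta)=a(\xi)-a(\eta)$.
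\end{proof}

Let $\mathcal A$ be the algebra spanned by the functions $v(x)a(\xi)$ with $v,a\in C_c^\infty(\R^d)$. For $\sigma=\sum_jv_j(x)a_j(\xi)\in\mathcal A$, put $\Op(\sigma):=\sum_jM_{v_j}a_j(hP)$. These operators are bounded uniformly in $h$. The integral kernel of $\Op(\sigma)\cD^*$ is $\sigma(x,h\xi)\psi(x,\xi)$, so $\|\Op(\sigma)\|_{\cL_2}=O(N^{1/2})$. Lemma \ref{lem:negligible} gives
\begin{equation}\label{eq:algebra}
\Op(\sigma)\Op(\tau)\equiv\Op(\sigma\tau),\qquad\Op(\sigma)^*\equiv\Op(\bar\sigma).
\end{equation}
Equip $\R^d\times\R^d$ with the measure $d\nu:=\frac12(2\pi)^{-d}dx\,d\xi$. Let $\mu(t,\sigma)$ denote the decreasing rearrangement of $|\sigma|$ with respect to $\nu$.

\begin{lemma}\label{lem:szego}
If $\sigma\in\mathcal A$ satisfies $\sigma(\tilde x,\tilde\xi)=\pm\sigma(x,\xi)$ with a fixed sign, then
$$\lim_{N\to\infty}h\|\Op(\sigma)\Pi\|_{(N)}=\int_0^1\mu(t,\sigma)\,dt.$$
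\end{lemma}

\begin{proof}
Put $A:=\Op(\sigma)$. Since $\Theta A\Theta=\pm A$, the operator $A^*A$ commutes with $\Pi$. Fix an integer $l\geq1$ and let $\tau:=\sigma|\sigma|^{2l-2}\in\mathcal A$. By \eqref{eq:algebra},
$$\Tr|A\Pi|^{2l}=\Tr\big(A^*A(A^*A)^{l-1}\Pi\big)=\Tr\big(A^*\Op(\tau)\Pi\big)+o(N).$$
The integral kernel of $\Op(\tau)\Pi\cD^*$ is $\frac12\big(\tau(x,h\xi)\psi(x,\xi)+\tau(x,h\tilde\xi)\psi(x,\tilde\xi)\big)$. Pairing it with the kernel of $A\cD^*$ and rescaling $\xi$, we obtain
$$\frac1N\Tr\big(A^*\Op(\tau)\Pi\big)=\int\overline{\sigma(x,\xi)}\Big(\tau(x,\xi)\big|E\big(\tfrac{x_d\xi_d}h\big)\big|^2+\tau(x,\tilde\xi)E\big(-\tfrac{x_d\xi_d}h\big)^2\Big)d\nu.$$
By dominated convergence, $E$ may be replaced by its main term in \eqref{eq:Easym}. The second summand then tends to zero by the Riemann--Lebesgue lemma in $x_d$. Thus
$$\frac1N\Tr|A\Pi|^{2l}\to\int|\sigma|^{2l}d\nu,\qquad l\geq1.$$

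All the norms $\|A\|$, and $\|\sigma\|_\infty$, are bounded by some $b$. Let $g\in C[0,b]$ vanish near $0$, and let $\varepsilon>0$. By the Weierstrass theorem, there is a polynomial $Q$ with $|g(r)-r^2Q(r^2)|\leq\varepsilon r^2$ on $[0,b]$. It follows that
$$\int_0^\infty g(\mu(Nt,A\Pi))\,dt=\frac1N\Tr g(|A\Pi|)\to\int g(|\sigma|)\,d\nu.$$
Hence the distribution function of $t\mapsto\mu(Nt,A\Pi)$ converges to that of $|\sigma|$ at each positive continuity point of the latter. Passing to the inverse functions, $\mu(Nt,A\Pi)\to\mu(t,\sigma)$ for almost every $t>0$. Integrate over $(0,1)$ by bounded convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Lemma \ref{lem:transfer}, we may consider $M_\chi T_fM_\chi\Pi$. For $0<\delta<1$, choose a radial $\beta_\delta\in C_c^\infty(\R^d\setminus\{0\})$ with $0\leq\beta_\delta\leq1$ and $\beta_\delta=1$ on $\{\delta\leq|\xi|\leq\delta^{-1}\}$. The operators $S_j$ commute with $\beta_\delta(hP)$. So \eqref{eq:main} and Lemma \ref{lem:gamma}(ii) give
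\begin{equation}\label{eq:tail}
\|T_f-T_f\beta_\delta(hP)\|_{(N)}\leq C_f\delta^{\frac12},\qquad N\geq1.
\end{equation}

Set
$$\sigma(x,\xi):=\sum_jq_j(\xi,\xi)\partial_jf(x)=\frac1{|\xi|}\Big(\partial_kf(x)-\omega_k\sum_j\omega_j\partial_jf(x)\Big).$$
Then $\sigma\beta_\delta\in\mathcal A$, and $\sigma(\tilde x,\tilde\xi)=\pm\sigma(x,\xi)$, with the minus sign exactly when $k=d$. Each $q_j$ is homogeneous of degree $-1$. By Proposition \ref{prop:formula}, the operator $h^{-1}T_f\beta_\delta(hP)-\Op(\sigma\beta_\delta)$ therefore has spectral kernel
$$\sum_j\phi_j(h\xi,h\eta)K_{\partial_jf}(\xi,\eta),\qquad\phi_j(\xi,\eta):=\big(q_j(\xi,\eta)-q_j(\eta,\eta)\big)\beta_\delta(\eta).$$
The function $\phi_j$ is bounded, is smooth where $\xi\neq0$, and vanishes on the diagonal and for $\eta\notin\operatorname{supp}\beta_\delta$. Hence $|\phi_j(\xi,\eta)|\leq C_\delta|\xi-\eta|$. Two applications of Lemma \ref{lem:negligible} give
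$$h^{-1}M_\chi T_f\beta_\delta(hP)M_\chi\equiv M_\chi\Op(\sigma\beta_\delta)M_\chi\equiv\Op(\chi^2\sigma\beta_\delta).$$
By \eqref{eq:HS} and Lemma \ref{lem:szego},
$$\lim_{N\to\infty}\|M_\chi T_f\beta_\delta(hP)M_\chi\Pi\|_{(N)}=\int_0^1\mu(t,\chi^2\sigma\beta_\delta)\,dt.$$
Let $\delta\to0$. Since $\beta_\delta$ lies between $1$ and the indicator of $\{\delta\leq|\xi|\leq\delta^{-1}\}$, monotone convergence and \eqref{eq:tail} yield
$$\lim_{N\to\infty}\|M_\chi T_fM_\chi\Pi\|_{(N)}=\int_0^1\mu(t,\chi^2\sigma)\,dt.$$

Finally, polar coordinates in $\xi$ show that, for $r>0$,
$$\nu\{|\chi^2\sigma|>r\}=\frac{1}{2d(2\pi r)^d}\int_{\R^d}\chi^{2d}p_k(\nabla f)^d\,dx=\Big(\frac cr\Big)^d,$$
where $c:=\kappa_d\|\chi^2p_k(\nabla f)\|_{L_d(\R^d_+)}$. Hence $\mu(t,\chi^2\sigma)=ct^{-1/d}$, whose integral over $(0,1)$ is $d'c$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

For $y\in\R^d_+$ and a function $u$ on $\R^d_+$, let
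$$u^y(x):=u\big(y_dx+(y',0)\big),\qquad V_yu:=y_d^{\lambda+\frac d2}u^y.$$
The operator $V_y$ is unitary on $L_2(\R^d_+,m_\lambda)$. We have $\partial_kV_y=y_dV_y\partial_k$ and, from the diagonalisation, $\Delta_\lambda V_y=y_d^2V_y\Delta_\lambda$. Thus $V_y$ commutes with $R_{\lambda,k}$, and
\begin{equation}\label{eq:invariance}
[R_{\lambda,k},M_{f^y}]=V_y[R_{\lambda,k},M_f]V_y^*.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:bounds}]
Put $L:=\|[R_{\lambda,k},M_f]\|_{\cL_{d,\infty}}<\infty$. Let $\varphi_\varepsilon\in C_c^\infty(\R^d_+)$ be probability densities whose supports shrink to the point $(0,\dots,0,1)$ as $\varepsilon\to0$. Define
$$f_\varepsilon(x):=\int_{\R^d_+}\varphi_\varepsilon(y)f^y(x)\,dy=\frac1{x_d}\int_{\R^d_+}\varphi_\varepsilon\Big(z'-\frac{z_d}{x_d}x',\frac{z_d}{x_d}\Big)f(z)\,dz.$$
The first expression shows that $f_\varepsilon$ is bounded and tends to $f$ locally in $L_1$. The second shows that $f_\varepsilon\in C^\infty(\R^d_+)$. By Fubini's theorem, $[R_{\lambda,k},M_{f_\varepsilon}]$ is a weak average of the operators \eqref{eq:invariance}. Hence \eqref{eq:kyfan} and \eqref{eq:equiv} give
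$$\|[R_{\lambda,k},M_{f_\varepsilon}]\|_{(N)}\leq\|[R_{\lambda,k},M_f]\|_{(N)}\leq d'L.$$

Let $\chi\in C_c^\infty(\R^d_+)$ with $0\leq\chi\leq1$. Choose $g\in C_c^\infty(\R^d_+)$ equal to $f_\varepsilon$ near $\operatorname{supp}\chi$. Then
$$M_\chi[R_{\lambda,k},M_{f_\varepsilon}]M_\chi=M_\chi[R_{\lambda,k},M_g]M_\chi.$$
Proposition \ref{prop:local}, applied to $g$, gives $\kappa_d\|\chi^2p_k(\nabla f_\varepsilon)\|_{L_d(\R^d_+)}\leq L$. Letting $\chi\uparrow1$, we obtain $\|\nabla f_\varepsilon\|_{L_d(\R^d_+)}\leq C_nL$ for every $\varepsilon$. By weak compactness in $L_d$, the same bound holds for the distributional gradient of $f$.
\end{proof}

\section{Proof of the spectral asymptotic}\label{sec:weyl}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Put $A:=[R_{\lambda,k},M_f]$ and $c:=\kappa_d\|f\|^{(k)}_{\dot W^{1,d}}$, and take $f_l$ from Lemma \ref{lem:density}. By \eqref{eq:upper},
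$$\sup_N\|A-[R_{\lambda,k},M_{f_l}]\|_{(N)}\lesssim\|f-f_l\|_{\dot W^{1,d}}\to0.$$
Proposition \ref{prop:local} with $\chi=1$ applies to each $f_l$, so $\|A\|_{(N)}\to d'c$. Equivalently,
$$\lim_{t\to\infty}t^{-\frac1{d'}}\int_0^t\mu(r,A)\,dr=d'c.$$
Since $\mu(\cdot,A)$ is non-increasing, for $b>1$ we have
$$\frac1{(b-1)t}\int_t^{bt}\mu(r,A)\,dr\leq\mu(t,A)\leq\frac1{(1-b^{-1})t}\int_{t/b}^t\mu(r,A)\,dr.$$
Multiplying by $t^{1/d}$ and letting $t\to\infty$ gives
$$d'c\,\frac{b^{1/d'}-1}{b-1}\leq\liminf_{t\to\infty}t^{\frac1d}\mu(t,A)\leq\limsup_{t\to\infty}t^{\frac1d}\mu(t,A)\leq d'c\,\frac{1-b^{-1/d'}}{1-b^{-1}}.$$
Both outer expressions tend to $c$ as $b\downarrow1$.
\end{proof}

\end{document}
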